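\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sch}{{\mathcal S}}
\newcommand{\Orb}{{\mathcal O}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of endpoint orbital stability]{A short proof of orbital stability for the endpoint solitary waves of the derivative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
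Shen, Wu, and Yang recently proved that the solitary waves of
\begin{equation*}
iq_t+q_{xx}+i\partial_x\bigl(|q|^2q\bigr)=0
\end{equation*}
with $c>0$ and $c^2=4\omega$ are orbitally stable in $H^1(\R)$. We give a short proof of this theorem. Apart from well-posedness and the classical conservation laws, it uses only elementary ordinary differential equations and the argument principle. A single identity for the mass both locates a conserved spectral zero and gives stability in $L^2(\R)$. Conservation of energy then gives stability in $H^1(\R)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the derivative nonlinear Schr\"odinger equation (DNLS)
\begin{equation}\label{eq:dnls}
iq_t+q_{xx}+i\partial_x\bigl(|q|^2q\bigr)=0,\quad (t,x)\in\R\times\R.
\end{equation}

Global solutions in $H^1(\R)$ were obtained by Hayashi and Ozawa \cite{HO} when the mass $M(q):=\|q\|_{L^2}^2$ is below $2\pi$, and by Wu \cite{Wu} when it is below $4\pi$. Large data were treated in a weighted space by Jenkins, Liu, Perry, and Sulem \cite{JLPS}, in $H^{1/2}(\R)$ by Bahouri and Perelman \cite{BP}, and in $L^2(\R)$ by Harrop-Griffiths, Killip, Ntekoume, and Vi\c{s}an \cite{HGKNV}.

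The equation has solitary waves
\begin{equation*}
q_{\omega,c}(t,x)=e^{i\omega t}\phi_{\omega,c}(x-ct),
\end{equation*}
which decay exponentially when $c^2<4\omega$. At the endpoint $c=2\sqrt\omega>0$ the decay is algebraic. Up to a constant phase, the profile is then
\begin{equation}\label{eq:Q}
Q_c(x):=\sqrt c\,Q(cx),\quad\text{where}\quad Q(x):=2e^{ix/2}\frac{1-ix}{(1+ix)^2}.
\end{equation}
We write $\Orb_c:=\{e^{i\gamma}Q_c(\cdot-y):\gamma,y\in\R\}$ for its orbit.

\begin{defn}[Orbital stability]
The endpoint wave $q_{c^2/4,c}$ is \emph{orbitally stable in $H^1(\R)$} if to each $\varepsilon>0$ there corresponds $\delta>0$ with the following property. Every $q_0\in H^1(\R)$ with $\dist_{H^1}(q_0,\Orb_c)<\delta$ generates a global solution $q$ of \eqref{eq:dnls}, and
\begin{equation*}
\sup_{t\in\R}\dist_{H^1}\bigl(q(t),\Orb_c\bigr)<\varepsilon.
\end{equation*}
\end{defn}

For $c^2<4\omega$, stability in $H^1(\R)$ is due to Guo and Wu \cite{GW} in part of the range and to Colin and Ohta \cite{CO} in all of it. At the endpoint, the difficulty is that every $Q_c$ has mass $4\pi$, zero momentum, and zero energy, so these quantities cannot fix the scale $c$. Kwon and Wu \cite{KW} used them to prove a conditional stability result modulo scaling.

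More information comes from the Lax pair of Kaup and Newell \cite{KN}. Its B\"acklund transformation, studied by Pelinovsky, Saalmann, and Shimabukuro \cite{PSS}, was used by Yang, Fan, and Liu \cite{YFL} to prove $L^2$ stability for $c^2<4\omega$; this method was developed for the cubic Schr\"odinger equation by Mizumachi and Pelinovsky \cite{MP}. At the endpoint, the eigenvalue of the Lax operator is embedded in the continuous spectrum. Klaus, Pelinovsky, and Rothos \cite{KPR} studied its bifurcation under rapidly decaying perturbations. Harrop-Griffiths, Killip, and Vi\c{s}an \cite{HGKV} computed the Jost solutions of $Q$ and found that its transmission coefficient equals one.

The endpoint problem was solved by Shen, Wu, and Yang \cite{SWY}. Our purpose is to give a simpler proof of their theorem.

\begin{thm}[\cite{SWY}]\label{thm:main}
If $c>0$ and $c^2=4\omega$, then $q_{\omega,c}$ is orbitally stable in $H^1(\R)$.
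\end{thm}

\begin{remark}
On the way, we prove that closeness to the orbit in $L^2(\R)$ persists for all time, with no smallness assumption on the derivative of the perturbation; see Proposition~\ref{prop:L2}.
\end{remark}

\subsection{Outline of the proof of Theorem \ref{thm:main}}

Let $c=1$, and let $a(z;f)$ be the reciprocal transmission coefficient of a Schwartz function $f$. It is conserved by the flow. If it vanishes at a point $z$ of the upper half-plane, then
\begin{equation}\label{eq:intro}
\|f-p\|_{L^2}^2=M(f)-4\arg z,
\end{equation}
where $p$ is an explicit function of the corresponding eigenfunction. When $z$ is close to $-1/4$ and $M(f)$ is close to $4\pi$, we may therefore replace $f$ by $p$ in the spectral problem, with a small error. The result is a closed system of ordinary differential equations, and Gronwall's inequality shows that $f$ is close to $\Orb_1$ in $L^2(\R)$.

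The same fact shows that such a zero exists whenever $f$ is close to $Q$. Indeed, it prevents zeros from reaching the corners of a small half-disc centered at $-1/4$, and the rest of the boundary is easily seen to be free of zeros. Hence the number of zeros in the half-disc is the same for all $f$ near $Q$. A truncation of $Q$ shows that this number is positive. Since the zero and the mass are conserved, stability in $L^2(\R)$ follows. The energy is used only in the last step, to turn weak $H^1$ convergence into strong convergence.

Several of these ideas come from earlier work. The plan of following one zero near the negative axis is that of \cite{SWY}. So are the function $p$, the use of centering and Gronwall's inequality, and the identification of the scale by the separation of orbits. Identity \eqref{eq:intro} is the known formula for the mass of the B\"acklund transform (see \cite{HGKV}), which we prove directly. Killip and Vi\c{s}an \cite{KV} proved stability of KdV multisolitons by optimizing a conserved quantity with prescribed eigenvalues and raising the regularity afterwards, and our argument has the same order.

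The simplification comes from finding the zero by a local homotopy and from proving compactness only in $L^2(\R)$, directly for the eigenfunction. In this way we avoid the following ingredients of \cite{SWY}: Fredholm determinants, the high-energy zero-free region, the mass--zeros--winding formula, the Darboux covariance of the flow, the trace expansion for the energy of the B\"acklund transform, and the $H^1$ estimates for the inverse transform. The only results we quote are those in Proposition~\ref{prop:wp}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} sets up the spectral problem and states the well-posedness theory. Section~\ref{sec:spectral} contains the mass identity, the compactness result, and the construction of the zero. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We write $\C^+:=\{z\in\C:\im z>0\}$, with $\arg z\in(0,\pi)$ on $\C^+$. A prime denotes $\partial_x$.

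\subsection{The transmission coefficient}

We use the Kaup--Newell spectral problem in the form
\begin{equation}\label{eq:KN}
u'=-izu+fv,\qquad v'=izv-z\bar fu.
\end{equation}
The usual form is recovered by setting $z=\lambda^2$ and $(\psi_1,\psi_2)=(u,v/\lambda)$. Every solution satisfies
\begin{equation*}
(|u|^2)'=2\im z\,|u|^2+2\re(f\bar uv),\qquad
(|v|^2)'=-2\im z\,|v|^2-2\re(\bar zf\bar uv),
\end{equation*}
and therefore
\begin{equation}\label{eq:basic}
\bigl(z|u|^2+|v|^2\bigr)'=2\im z\,\bigl(z|u|^2-|v|^2+if\bar uv\bigr).
\end{equation}

A \emph{bound state} of $f$ at $z\in\C^+$ will mean a nonzero solution of \eqref{eq:KN} such that $v/u\to0$ as $x\to-\infty$ and $u/v\to0$ as $x\to+\infty$. Bound states are carried to bound states by translations and by the maps
\begin{align}
(z,f,u,v)&\mapsto\bigl(z,\tfrac\alpha\beta f,\alpha u,\beta v\bigr),
&&\alpha,\beta\in\C,\ |\alpha|=|\beta|>0,\label{eq:phase}\\
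(z,f,u,v)&\mapsto\bigl(hz,\sqrt h\,f(h\,\cdot),u(h\,\cdot),\sqrt h\,v(h\,\cdot)\bigr),
&&h>0.\label{eq:scaling}
\end{align}

The Jost solution of \eqref{eq:KN} is $(u,v)=e^{-izx}(A,B)$, where $A$ is bounded and
\begin{equation}\label{eq:jost}
A(x)=1+\int_{-\infty}^xf(y)B(y)\,dy,\qquad
B(y)=-z\int_{-\infty}^ye^{2iz(y-s)}\overline{f(s)}A(s)\,ds.
\end{equation}
The reciprocal transmission coefficient is $a(z;f):=\lim_{x\to+\infty}A(x)$. The following facts are standard; we include their proofs.

\begin{lem}\label{lem:a}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The function $a$ is well defined and continuous on $\C^+\times L^2(\R)$ and on $\overline{\C^+}\times L^1(\R)$. It is holomorphic in $z\in\C^+$.
\item If $f\in\Sch(\R)$ and $z<0$, then $|a(z;f)|\geq1$.
\item If $f\in\Sch(\R)$, $z\in\C^+$, and $a(z;f)=0$, then $f$ has a bound state at $z$.
\end{enumerate}
\end{lem}

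\begin{proof}
(i) Eliminating $B$ from \eqref{eq:jost} gives the equation $A=1+TA$ in the space of bounded continuous functions, where
\begin{equation*}
TA(x):=-z\iint_{s<y<x}e^{2iz(y-s)}f(y)\overline{f(s)}A(s)\,ds\,dy.
\end{equation*}
By Young's inequality,
\begin{equation}\label{eq:young}
\iint_{s<y}\bigl|e^{2iz(y-s)}f(y)g(s)\bigr|\,ds\,dy
\leq\min\Bigl\{\|f\|_{L^1}\|g\|_{L^1},\ \frac{\|f\|_{L^2}\|g\|_{L^2}}{2\im z}\Bigr\}.
\end{equation}
In both settings, then, $|TA(x)|\leq\int_{-\infty}^xk(s)|A(s)|\,ds$ for some $k\in L^1(\R)$. Hence $\|T^n\|\leq\|k\|_{L^1}^n/n!$, and $1-T$ is invertible. By \eqref{eq:young} and dominated convergence, $T$ is norm continuous in $(z,f)$ and holomorphic in $z\in\C^+$. These properties pass to $A=(1-T)^{-1}1$ and to its limit at $+\infty$, which exists by \eqref{eq:young}.

(ii) For real $z$, \eqref{eq:basic} shows that $z|A|^2+|B|^2$ is constant. Its limit at $-\infty$ is $z$. Thus $|A|^2=1+|B|^2/|z|\geq1$ when $z<0$.

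(iii) The function $B$ is bounded, and $(A,B)\to(1,0)$ at $-\infty$. The same construction started at $+\infty$ gives a solution $e^{izx}(\tilde A,\tilde B)$ with $(\tilde A,\tilde B)\to(0,1)$ at $+\infty$. The Wronskian $A\tilde B-B\tilde A$ is constant, and its limit at $+\infty$ is $a(z;f)=0$. So the two solutions are proportional, and either one is a bound state.
\end{proof}

\subsection{The algebraic profile}

Since $|Q(x)|^2=4/(1+x^2)$,
\begin{equation}\label{eq:norms}
M(g)=4\pi,\quad \|g\|_{L^4}^4=8\pi c,\quad \|g\|_{L^\infty}=2\sqrt c\qquad\text{for all }g\in\Orb_c.
\end{equation}
For $f=Q$ and any $z\in\C$, substitution shows that \eqref{eq:KN} has the solution
\begin{equation}\label{eq:explicit}
u=e^{-izx}\Bigl(4z+1-\frac{8z}{1+ix}\Bigr),\qquad
v=e^{-izx}\,\frac{4iz\,e^{-ix/2}}{1-ix}.
\end{equation}
This formula is taken from \cite{HGKV}. For $z\in\C^+$, dividing by $4z+1$ gives the Jost solution. If $Q$ is replaced by its truncation $Q^R:=Q\mathbf 1_{(-\infty,R)}$, then $A$ is unchanged for $x\leq R$ and constant for $x\geq R$. Consequently,
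\begin{equation}\label{eq:aQ}
a(z;Q)=1,\qquad a(z;Q^R)=1-\frac{8z}{(4z+1)(1+iR)}\qquad\text{for }z\in\C^+.
\end{equation}

\subsection{Well-posedness and conservation laws}

The energy is
\begin{equation}\label{eq:energy}
\mathcal H_2(f):=\int_\R\Bigl[|f'|^2-\frac32\im\bigl(|f|^2f\,\overline{f'}\bigr)+\frac12|f|^6\Bigr]\,dx.
\end{equation}
For part (i) below, see \cite{BP,HO,JLPS} and the summary in \cite[Section~1]{HGKV}. Part (ii) is due to Kaup and Newell \cite{KN}; see also \cite[Section~2.1]{BP}.

\begin{prop}\label{prop:wp}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Equation \eqref{eq:dnls} is globally well posed in $H^1(\R)$. In particular, $q_0\mapsto q$ is continuous from $H^1(\R)$ to $C([-T,T];H^1(\R))$ for each $T>0$. The flow conserves $M$ and $\mathcal H_2$, and Schwartz data give Schwartz solutions.
\item For a Schwartz solution $q$ and $z\in\C^+$, the value $a(z;q(t))$ does not depend on $t$.
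\end{enumerate}
\end{prop}

\section{Spectral analysis}\label{sec:spectral}

\subsection{The mass identity}

\begin{lem}\label{lem:mass}
Let $(u,v)$ be a bound state of $f\in\Sch(\R)$ at $z\in\C^+$, and set
\begin{equation}\label{eq:wp}
w:=\frac{z|u|^2+|v|^2}{\im z},\qquad p(u,v,w):=-\frac{4u\bar v}{\bar w}.
\end{equation}
Then $w$ never vanishes, and
\begin{equation}\label{eq:mass}
\|f-p(u,v,w)\|_{L^2}^2=M(f)-4\arg z.
\end{equation}
\end{lem}

\begin{proof}
The functions $u$ and $v$ have no common zero. Hence $w\neq0$, and $\theta:=\arg w$ takes values in $[0,\arg z]$. By the definition of a bound state, $\theta(-\infty)=\arg z$ and $\theta(+\infty)=0$. By \eqref{eq:basic},
\begin{equation}\label{eq:w}
w'=2\bigl(z|u|^2-|v|^2+if\bar uv\bigr).
\end{equation}
Since $\im\bigl[(z|u|^2-|v|^2)\bar w\bigr]=2|uv|^2$, we obtain
\begin{equation*}
\theta'=\im\frac{w'}{w}
=\frac{4|uv|^2}{|w|^2}+2\re\frac{f\bar uv}{w}
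=\frac14|p|^2-\frac12\re(f\bar p)
=\frac14\bigl(|f-p|^2-|f|^2\bigr).
\end{equation*}
Integration over $\R$ gives \eqref{eq:mass}.
\end{proof}

\subsection{Endpoint compactness}

The factor $\im z$ does not appear in \eqref{eq:w}. This is what allows us to let $z$ tend to the real axis.

\begin{prop}\label{prop:compact}
Let $c>0$. Suppose that $f_n\in\Sch(\R)$ and $z_n\in\C^+$ satisfy
\begin{equation*}
a(z_n;f_n)=0,\qquad z_n\to-\frac c4,\qquad M(f_n)\to4\pi.
\end{equation*}
Then $\dist_{L^2}(f_n,\Orb_c)\to0$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:a}(iii), $f_n$ has a bound state $(u_n,v_n)$ at $z_n$. Applying \eqref{eq:scaling} with $h=1/c$, we may assume that $c=1$. The function $|v_n|^2-|z_n||u_n|^2$ is negative near $-\infty$ and positive near $+\infty$, so after a translation it vanishes at $x=0$. By \eqref{eq:phase}, we may then arrange that
\begin{equation*}
u_n(0)=2,\qquad v_n(0)=-2i|z_n|^{1/2}.
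\end{equation*}
The last two operations do not change $\dist_{L^2}(f_n,\Orb_1)$.

Define $w_n$ by \eqref{eq:wp}, and put $X_n:=(u_n,v_n,w_n)$. Since $\arg z_n\to\pi$, we have $w_n(0)=4i+4\cot(\frac12\arg z_n)\to4i$. Together with Lemma~\ref{lem:mass}, this gives
\begin{equation}\label{eq:small}
X_n(0)\to(2,-i,4i),\qquad r_n:=f_n-p(X_n)\to0\quad\text{in }L^2(\R).
\end{equation}

Write the three equations \eqref{eq:KN} and \eqref{eq:w} as $X'=F(X,z,f)$. The map $F$ is a polynomial in its arguments and their conjugates, and is affine in $(f,\bar f)$. We have
\begin{equation*}
X_n'=F\bigl(X_n,z_n,p(X_n)+r_n\bigr).
\end{equation*}
We compare $X_n$ with
\begin{equation*}
X_*=(u_*,v_*,w_*):=\Bigl(\frac{2e^{ix/4}}{1+ix},\ \frac{-ie^{-ix/4}}{1-ix},\ \frac{4i}{1+ix}\Bigr).
\end{equation*}
Here $(u_*,v_*)$ is the solution \eqref{eq:explicit} at $z=-1/4$. From $u_*\bar v_*=2ie^{ix/2}(1+ix)^{-2}$ we find that $p(X_*)=Q$ and
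\begin{equation*}
2\Bigl(-\frac14|u_*|^2-|v_*|^2+iQ\bar u_*v_*\Bigr)
=\frac{4}{1+x^2}\Bigl(\frac{2}{1+ix}-1\Bigr)=\frac4{(1+ix)^2}=w_*'.
\end{equation*}
Thus
\begin{equation*}
X_*'=F\bigl(X_*,-\tfrac14,p(X_*)\bigr),\qquad X_*(0)=(2,-i,4i).
\end{equation*}

Fix $R>0$. Choose a compact neighborhood $K$ of $X_*([-R,R])$ inside the set $\{w\neq0\}$, on which $p$ is smooth. As long as $|x|\leq R$ and $X_n$ remains in $K$,
\begin{equation*}
|X_n'-X_*'|\leq C_R\bigl(|X_n-X_*|+|z_n+\tfrac14|+|r_n|\bigr),
\end{equation*}
and hence, by Gronwall's inequality,
\begin{equation*}
|X_n-X_*|\leq C_R'\bigl(|X_n(0)-X_*(0)|+|z_n+\tfrac14|+\|r_n\|_{L^2}\bigr).
\end{equation*}
The right-hand side tends to zero by \eqref{eq:small}. For large $n$, therefore, $X_n$ cannot leave $K$ on $[-R,R]$, and $X_n\to X_*$ uniformly on this interval. It follows that $f_n=p(X_n)+r_n\to Q$ in $L^2_{\rm loc}(\R)$. Since also $M(f_n)\to4\pi=M(Q)$, we conclude that $f_n\to Q$ in $L^2(\R)$.
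\end{proof}

\subsection{Existence of a spectral zero}

\begin{prop}\label{prop:zero}
Let $0<\rho<1/4$ and
\begin{equation*}
\Omega:=\{z\in\C^+:|z+\tfrac14|<\rho\}.
\end{equation*}
There is $\delta>0$ such that $a(\cdot;f)$ has a zero in $\Omega$ for every $f$ in the set
\begin{equation*}
\mathcal U_\delta:=\{f\in\Sch(\R):\|f-Q\|_{L^2}<\delta\}.
\end{equation*}
\end{prop}

\begin{proof}
\emph{Step 1: if $\delta$ is small and $f\in\mathcal U_\delta$, then $a(\cdot;f)$ has no zero on $\partial\Omega$.}
By Lemma~\ref{lem:a}(ii), there is no zero on the real part of $\partial\Omega$. If the claim fails, then there are Schwartz functions $f_n\to Q$ in $L^2(\R)$ and zeros $z_n\in\C^+$ of $a(\cdot;f_n)$ with $|z_n+\frac14|=\rho$. We may assume that $z_n\to z_*$.

If $z_*\in\C^+$, then Lemma~\ref{lem:a}(i) gives $a(z_*;Q)=0$, contrary to \eqref{eq:aQ}. Otherwise $z_*=-c/4$ with $c=1\pm4\rho$. Proposition~\ref{prop:compact} then provides $g_n\in\Orb_c$ with $g_n\to Q$ in $L^2(\R)$. By \eqref{eq:norms}, the $g_n$ are uniformly bounded, so they also converge in $L^4(\R)$, and $8\pi c=8\pi$. This is false, since $c\neq1$.

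\emph{Step 2: the number of zeros in $\Omega$ is constant on $\mathcal U_\delta$.}
Fix $\delta$ as in Step 1, and let $f,g\in\mathcal U_\delta$. The function
\begin{equation*}
(z,s)\mapsto a\bigl(z;(1-s)f+sg\bigr)
\end{equation*}
is continuous on $\overline\Omega\times[0,1]$ and holomorphic in $z\in\Omega$, by the $L^1$ part of Lemma~\ref{lem:a}(i). It does not vanish for $z\in\partial\Omega$, because $\mathcal U_\delta$ is convex. The claim follows from the argument principle.

\emph{Step 3: this number is positive.}
By \eqref{eq:aQ}, the nonconstant function $a(\cdot;Q^R)$ vanishes at
\begin{equation*}
z_R:=-\frac14+\frac1{2(1-iR)}.
\end{equation*}
Fix $R>0$ so large that $z_R\in\Omega$ and $\|Q^R-Q\|_{L^2}<\delta$. Take $g_j\in\mathcal U_\delta$ with $g_j\to Q^R$ in $L^2(\R)$. By Lemma~\ref{lem:a}(i), $a(\cdot;g_j)\to a(\cdot;Q^R)$ locally uniformly in $\C^+$. Hurwitz's theorem now shows that $a(\cdot;g_j)$ has a zero in $\Omega$ for large $j$.
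\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The scaling $q(t,x)\mapsto\sqrt c\,q(c^2t,cx)$ preserves \eqref{eq:dnls}. On initial data it is an isomorphism of $H^1(\R)$ that maps $\Orb_1$ onto $\Orb_c$. It is therefore enough to treat $c=1$. We begin with stability in the $L^2$ norm.

\begin{prop}[$L^2$ stability]\label{prop:L2}
For each $\varepsilon>0$ there is $\delta>0$ such that every solution with $q_0\in H^1(\R)$ and $\|q_0-Q\|_{L^2}<\delta$ satisfies
\begin{equation*}
\sup_{t\in\R}\dist_{L^2}\bigl(q(t),\Orb_1\bigr)\leq\varepsilon.
\end{equation*}
\end{prop}

\begin{proof}
By density and the continuous dependence in Proposition~\ref{prop:wp}(i), applied at each fixed $t$, it suffices to consider Schwartz data. If the statement fails, then there are $\varepsilon>0$, Schwartz solutions $q_n$, and times $t_n$ such that
\begin{equation*}
q_n(0)\to Q\ \text{ in }L^2(\R),\qquad \dist_{L^2}\bigl(q_n(t_n),\Orb_1\bigr)>\varepsilon.
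\end{equation*}
Since $\rho$ is arbitrary in Proposition~\ref{prop:zero}, for large $n$ we can choose zeros $z_n\in\C^+$ of $a(\cdot;q_n(0))$ with $z_n\to-1/4$. By the conservation laws,
\begin{equation*}
a\bigl(z_n;q_n(t_n)\bigr)=0,\qquad M\bigl(q_n(t_n)\bigr)=M\bigl(q_n(0)\bigr)\to4\pi.
\end{equation*}
Proposition~\ref{prop:compact} gives $\dist_{L^2}(q_n(t_n),\Orb_1)\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All solutions are global by Proposition~\ref{prop:wp}(i). Suppose that stability fails. Using the phase and translation symmetries and continuity in time, we find $\varepsilon>0$, solutions $q_n$, and times $t_n$ such that
\begin{equation}\label{eq:exit}
q_n(0)\to Q\ \text{ in }H^1(\R),\qquad \dist_{H^1}\bigl(q_n(t_n),\Orb_1\bigr)=\varepsilon.
\end{equation}
By Proposition~\ref{prop:L2}, there are $\gamma_n,y_n\in\R$ for which
\begin{equation*}
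g_n:=e^{i\gamma_n}q_n(t_n,\cdot+y_n)\to Q\quad\text{in }L^2(\R).
\end{equation*}
By \eqref{eq:exit}, the sequence $g_n$ is bounded in $H^1(\R)$. Hence $g_n'\rightharpoonup Q'$ weakly in $L^2(\R)$, and $g_n\to Q$ in $L^6(\R)$ by the Gagliardo--Nirenberg inequality. In particular, $|g_n|^2g_n\to|Q|^2Q$ in $L^2(\R)$. The last two terms of \eqref{eq:energy} for $g_n$ thus converge to the corresponding terms for $Q$. On the other hand,
\begin{equation*}
\mathcal H_2(g_n)=\mathcal H_2\bigl(q_n(0)\bigr)\to\mathcal H_2(Q).
\end{equation*}
It follows that $\|g_n'\|_{L^2}\to\|Q'\|_{L^2}$, and so $g_n\to Q$ strongly in $H^1(\R)$. This contradicts \eqref{eq:exit}.
\end{proof}

\end{document}
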